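\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\unr{\mathrm{unr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Pic}{Pic}

\title{Tame Galois realizations of $\GSp_4(\F_\ell)$\\ from quintic trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-de-Reyna and Vila proved that, for every prime $\ell\geq 5$,
infinitely many tamely ramified extensions of $\Q$ have Galois group
$\GSp_4(\F_\ell)$. We give a short proof using the $\ell$-torsion of
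the Jacobians of the curves $y^2=x^5+12x+t$, where $t$ runs through
an explicit arithmetic progression. The proof needs no monodromy
theorem, Hilbert irreducibility, classification of subgroups or
machine computation.
\end{abstract}

\section{Introduction}

The Inverse Galois Problem asks which finite groups are quotients of
$G_\Q=\Gal(\overline\Q/\Q)$. Birch \cite{Birch} proposed a refinement
in which wild ramification is forbidden.

\begin{prob}[Tame Inverse Galois Problem]
Does every finite group occur as the Galois group of an extension of
$\Q$ that is at most tamely ramified at each prime?
\end{prob}

Arias-de-Reyna and Vila solved this problem for $\GL_2(\F_\ell)$ in
\cite{AV09}, and for $\GSp_4(\F_\ell)$, $\ell\geq5$, in \cite{AV11}.
In the second case they obtain infinitely many realizations, from the
Jacobians of genus $2$ curves given by explicit congruences. Their
proof combines a separate study of supersingular formal groups
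\cite{Arias} with Igusa invariants, a description of the subgroups
that contain a transvection, and an existence theorem for curves with
a given Weil polynomial. The prime $5$ is treated by computer.

Bisatt and T.~Dokchitser \cite{BD} approached $\GSp_{2g}(\F_\ell)$
through Mumford curves. The shortest earlier proof that we know is
due to Bisatt \cite{Bisatt}, and covers all $g$ and all odd $\ell$. It
obtains tameness at $\ell$ from complex multiplication and Kisin's
theorem on local constancy. It obtains surjectivity from A'Campo's
theorem on hyperelliptic monodromy, the Riemann existence theorem and
a density form of Hilbert's irreducibility theorem. It does not
exhibit a curve.

We also work with Jacobians. Let $\ell\geq5$ be a prime, $J$ the
Jacobian of a genus $2$ curve over $\Q$, and $V=J[\ell]$, endowed with
the Weil pairing $\langle\cdot,\cdot\rangle$. The Galois action is a
representation
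\begin{equation*}
\rho:G_\Q\rightarrow\GSp(V)\simeq\GSp_4(\F_\ell),
\end{equation*}
whose multiplier is the mod $\ell$ cyclotomic character. Hence $\rho$
is surjective as soon as its image contains $\Sp(V)$. For each prime
$p$ we fix inertia and decomposition groups
$I_p\subset D_p\subset G_\Q$. The field $\Q(J[\ell])$ is tame at $p$
exactly when the order of $\rho(I_p)$ is prime to $p$.

We will prove the theorem of \cite{AV11}, again with explicit curves,
by means of the single family
\begin{equation*}
y^2=x^5+12x+t
\end{equation*}
(cf.\ Theorems \ref{explicit} and \ref{main}). Its advantage is that
the calculations that prove tameness also determine the image.
Changes of variables at $2$ and $3$ show that $\rho$ is tame there,
and at the same time that it is irreducible. At every other prime the
curve has at worst one node. A node at one well-chosen prime then
supplies a transvection and also excludes the only alternative to
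surjectivity. The remaining ingredients are a lemma on formal groups
and a proposition in linear algebra, both proved here.

The idea of obtaining tameness at $\ell$ by approximating a curve with
a large automorphism comes from \cite{Bisatt}, where it is credited to
V.~Dokchitser. The plan of reading the image from inertia groups goes
back to Serre \cite{Serre}, and was developed for hyperelliptic curves
by Anni and V.~Dokchitser \cite{AD}. Other precedents are indicated
where they are used.

\section{The Action of Inertia}

We first consider primes $p\neq\ell$. All our curves have the form
$y^2+ey=f(x)$, with $e\in\{0,1\}$ and $f$ a monic quintic. We complete
them by the chart $w^2+ez^3w=z^6f(1/z)$, where $z=1/x$ and $w=y/x^3$.
This chart is smooth along $z=0$ in every characteristic. We recall
the standard facts on reduction that we need.

\begin{thm}\label{neron}
Let $p\neq\ell$, and let $K$ be a finite extension of $\Q_p^{\unr}$.
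Let $\mathcal C$ be a flat projective curve over the integers of $K$,
whose generic fibre is smooth with Jacobian $J$, and whose special
fibre is integral with at worst nodes. Let $\mathcal J$ be the N\'eron
model of $J$.
\begin{itemize}
\item[(1)] $\Pic^0_{\mathcal C}$ is the identity component of
$\mathcal J$, and equals $\mathcal J$ if $\mathcal C$ is regular
\textup{(\cite{BLR}, \S9.7, Corollary 2 and \S9.5, Theorem 1)}.
\item[(2)] Reduction is an isomorphism
$J(K)[\ell^m]\rightarrow\mathcal J(\overline\F_p)[\ell^m]$ for all $m$
\textup{(\cite{ST}, Lemma 2)}.
\end{itemize}
In particular, if $\mathcal C$ is smooth, then all the $\ell$-power
torsion of $J$ is defined over $K$, and reduction of divisors
identifies the Tate modules of the Jacobians of the two fibres.
\end{thm}

For $v\in V$ put $\tau_v(x)=x+\langle x,v\rangle v$. If $v\neq0$, this
transvection generates a group $U_v$ of order $\ell$, formed by the
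maps $x\mapsto x+k\langle x,v\rangle v$ with $k\in\F_\ell$. This group
is the pointwise stabilizer of $v^\perp$ in $\Sp(V)$. The next lemma
is well known (cf.\ \cite{LeDuff}, or Lemma 2.9 of \cite{AD}).

\begin{lem}\label{node}
Let $f\in\Z[x]$ be a separable monic quintic, and let $\rho$ be
attached to $y^2=f(x)$. Let $p\nmid2\ell$ be a prime such that the
greatest common divisor of $f$ and $f'$ in $\F_p[x]$ has degree at
most $1$. Then $\rho(I_p)\subset U_v$ for some $v\neq0$. Equality
holds if some $c\in\Z$ satisfies
\begin{equation*}
p\mid f'(c),\qquad p\mid f(c),\qquad p^2\nmid f(c).
\end{equation*}
\end{lem}

\begin{proof}
If the reduction is smooth, $I_p$ acts trivially. Otherwise it has a
single node, so its $\Pic^0$ is an extension of an elliptic curve by
$\mathbb G_m$ (\cite{BLR}, \S9.2, Example 8), and has $\ell^3$ points
killed by $\ell$. Theorem \ref{neron} gives $\dim V^{I_p}\geq3$. Since
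$\rho(I_p)\subset\Sp(V)$, the first claim follows.

Given $c$, the node is defined by the ideal $\mathfrak m=(p,x-c,y)$,
and $y^2-f(x)\equiv-f(c)\not\equiv0\pmod{\mathfrak m^2}$. So the model
is regular, $\dim V^{I_p}=3$, and $\rho(I_p)$ is not trivial.
\end{proof}

At $\ell$ we use the following lemma. A much more general principle
appears in Proposition 1.7 of \cite{Fontaine}, but our case has a
direct proof.

\begin{lem}\label{modl2}
If two abelian schemes over $\Z_\ell$ become isomorphic over
$\Z/\ell^2\Z$, then their groups of $\ell$-torsion points are
isomorphic $D_\ell$-modules.
\end{lem}

\begin{proof}
Let $R$ be the ring of integers of a finite Galois extension of
$\Q_\ell$ over which both groups are rational. Let $A$ be either
scheme, and $d$ its relative dimension. Coordinates on the formal
group identify the kernel $A_m$ of $A(R)\rightarrow A(R/\ell^m)$ with
the set $(\ell^mR)^d$. If $B$ is the bilinear term of the group law,
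then $[\ell](X)=\ell X+\binom{\ell}{2}B(X,X)$ up to terms of degree at
least $3$. As $\ell$ is odd,
\begin{equation*}
[\ell](\ell Z)=\ell^2\bigl(Z+\ell h(Z)\bigr),
\end{equation*}
where the coefficients of $h$ lie in $\Z_\ell$ and tend to $0$. By the
contraction principle, $Z\mapsto Z+\ell h(Z)$ is a bijection of $R^d$.
Thus $[\ell]:A_1\rightarrow A_2$ is bijective.

We claim that reduction modulo $\ell$ is an isomorphism
\begin{equation*}
A(R)[\ell]\longrightarrow
\mathrm{Im}\bigl(A(R/\ell^2)[\ell]\rightarrow A(R/\ell)\bigr).
\end{equation*}
It is injective because $A_1[\ell]=0$. By smoothness, a point of
$A(R/\ell^2)[\ell]$ lifts to some $P\in A(R)$ with $\ell P\in A_2$.
Write $\ell P=\ell Q$ with $Q\in A_1$. Then $P-Q$ is killed by $\ell$
and agrees with $P$ modulo $\ell$, which proves the claim. The
isomorphism is Galois equivariant, and its target depends only on $A$
modulo $\ell^2$.
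\end{proof}

\section{Image of the Representation}

The group theory we need is a small case of known classifications
(see \cite{LeDuff}, \cite{Hall}). We deduce it from the fact that
transvections generate the symplectic group.

\begin{prop}\label{group}
Let $G\subset\GSp(V)$ be a subgroup acting irreducibly on $V$, and
suppose that $S=\{v\in V:\tau_v\in G\}$ is not $\{0\}$. Then either
$G\supset\Sp(V)$, or $S=H\cup H^\perp$ for a non-degenerate plane $H$.
\end{prop}

\begin{proof}
The group $U_v$ depends only on the line $\F_\ell v$, and
$gU_vg^{-1}=U_{gv}$. So $S$ is stable under scalars and under $G$, and
therefore spans $V$. If $\langle u,v\rangle\neq0$, the $U_v$-orbit of
$u$ is $u+\F_\ell v$. Hence
\begin{equation}\label{plane}
u,v\in S,\quad\langle u,v\rangle\neq0\quad\Longrightarrow\quad
\F_\ell u+\F_\ell v\subset S.
\end{equation}
In particular $S$ contains a non-degenerate plane $H$, and
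$V=H\oplus H^\perp$. The $\tau_h$ with $h\in H$ generate $\SL(H)$,
which is transitive on $H\setminus\{0\}$ and trivial on $H^\perp$.
Call $k\in H^\perp$ \emph{good} if $h+k\in S$ for one, and hence for
every, non-zero $h\in H$.

If only $0$ is good, then $S\subset H\cup H^\perp$. So
$S\cap H^\perp$ spans $H^\perp$, and \eqref{plane} gives
$S=H\cup H^\perp$.

Suppose that $k\neq0$ is good. As $S$ spans $V$, it contains some
$h'+k'$, with $h'\in H$ and $k'\in H^\perp$, such that
$\langle k,k'\rangle\neq0$. If $h'\neq0$, then $k'$ is good. If
$h'=0$, then $k+k'$ is good, by \eqref{plane} applied to $h+k$ and
$k'$. In both cases $H^\perp$ has a basis $k_1,k_2$ of good vectors.
Choose a basis $h_1,h_2$ of $H$ with
$\langle h_1,h_2\rangle=\langle k_1,k_2\rangle$. Then
\begin{equation*}
\langle h_1+k_1,h_2+k_2\rangle=2\langle k_1,k_2\rangle\neq0,
\end{equation*}
so \eqref{plane} shows that every vector of $H^\perp$ is good. The
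$G$-stable set $V\setminus S$ therefore lies in $H^\perp$, and by
irreducibility it is empty. Thus $G$ contains all transvections.
\end{proof}

\section{Explicit Construction}

From now on $t$ is an integer such that
\begin{equation}\label{cong}
t\equiv1\pmod4,\qquad t\equiv0\pmod{9\ell^2}.
\end{equation}
The polynomial $f(x)=x^5+12x+t$ is separable, because it is separable
modulo $5$. We let $J$, $V$ and $\rho$ be attached to the genus $2$
curve $C_t:y^2=f(x)$.

\subsection{Control of the ramification}

We begin with $2$ and $3$, where inertia acts through an automorphism
of a reduced curve, as in \cite{ST}. Write $\Phi_n$ for the $n$-th
cyclotomic polynomial.

\begin{prop}\label{small}
Let $(p,n)$ be $(2,5)$ or $(3,8)$. Then $I_p$ acts on $T_\ell(J)$
through a cyclic group with a generator $\sigma_p$ satisfying
$\Phi_n(\sigma_p)=0$.
\end{prop}

\begin{proof}
For $p=2$, put $\pi^5=4$, $x=\pi X$ and $y=2Y+1$. For $p=3$, put
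$\pi^8=3$, $x=\pi^2X$ and $y=\pi^5Y$. The equation of $C_t$ becomes,
respectively,
\begin{equation*}
Y^2+Y=X^5+3\pi X+\frac{t-1}{4},\qquad
Y^2=X^5+4X+\frac{t}{\pi^{10}}.
\end{equation*}
By \eqref{cong}, these reduce to the smooth curves $Y^2+Y=X^5+b$, with
$b\in\F_2$, and $Y^2=X^5+X$. By Theorem \ref{neron}, $I_p$ acts on
$T_\ell(J)$ through $\Gal(\Q_p^{\unr}(\pi)/\Q_p^{\unr})$. A generator
is given by any $\sigma_p\in I_p$ with $\sigma_p(\pi)=\zeta\pi$, where
$\zeta$ is a primitive $n$-th root of unity. Since $\sigma_p$ is
trivial on the residue field, reduction turns its action on points
into the automorphism
\begin{equation*}
\alpha(X,Y)=(\zeta X,Y)\quad(p=2),\qquad
\alpha(X,Y)=(\zeta^2X,\zeta^5Y)\quad(p=3).
\end{equation*}
For $p=2$, the divisors $P+\alpha P+\dots+\alpha^4P$ are the fibres of
the function $Y$. They are all linearly equivalent, so
$\Phi_5(\alpha)=0$ on the Jacobian. For $p=3$, $\alpha^4$ is the
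hyperelliptic involution, so $\Phi_8(\alpha)=\alpha^4+1=0$ on the
Jacobian.
\end{proof}

\begin{prop}\label{tame}
The field $\Q(J[\ell])$ is tame at every prime. Moreover, $\rho(I_p)$
has odd order for $p\nmid3\ell$.
\end{prop}

\begin{proof}
By Proposition \ref{small}, the orders of $\rho(I_2)$ and $\rho(I_3)$
divide $5$ and $8$, respectively.

For $p\nmid6\ell$ we use a familiar feature of trinomials
(cf.\ \cite{Zarhin}): the polynomial $5f-xf'=48x+5t$ has degree $1$
modulo $p$. So Lemma \ref{node} applies, and the order of $\rho(I_p)$
divides $\ell$.

It remains to treat $p=\ell$. The curves $C_t$ and $C_0:y^2=x^5+12x$
are smooth over $\Z_\ell$ and agree modulo $\ell^2$. Their relative
Jacobians are therefore abelian schemes that agree modulo $\ell^2$,
and by Lemma \ref{modl2} we may replace $C_t$ by $C_0$. Let
$\zeta\in\Q_\ell^{\unr}$ be a primitive $8$-th root of unity. The
automorphism $\alpha(x,y)=(\zeta^2x,\zeta^5y)$ of $C_0$ commutes with
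$I_\ell$, and $\alpha^4=-1$ on the Jacobian. Its characteristic
polynomial on the Tate module has integer coefficients
(\cite{Mumford}, \S19, Theorem 4), so it is $X^4+1$. Hence $\alpha$
has four distinct eigenvalues on the $\ell$-torsion. In a basis of
eigenvectors over $\overline\F_\ell$, the group $I_\ell$ acts by
diagonal matrices, so its image has order prime to $\ell$.
\end{proof}

\subsection{Control of the image: irreducibility}

We now use that Frobenius permutes the eigenvalues of tame inertia,
as in \cite{KLS} and \cite{AD}.

\begin{prop}\label{irred}
The representation $\rho$ is irreducible, and $V$ is not a direct sum
of two non-zero $D_2$-stable subspaces.
\end{prop}

\begin{proof}
Take $(p,n)=(2,5)$ if $\ell\neq5$, and $(p,n)=(3,8)$ if $\ell=5$. In
both cases $p$ and $\ell$ generate $(\Z/n\Z)^*$. Let $W\neq0$ be a
$D_p$-stable subspace of $V$. By Proposition \ref{small}, the
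eigenvalues of $\sigma_p$ on $W$ are primitive $n$-th roots of unity.
They are permuted by $\lambda\mapsto\lambda^\ell$, since $W$ is
defined over $\F_\ell$. They are also permuted by
$\lambda\mapsto\lambda^p$, since Frobenius acts on tame inertia by
raising to the $p$-th power. So all four primitive roots occur, and
$W=V$.

This proves everything except the second claim for $\ell=5$. In that
case $\sigma_2$ makes $T_5(J)$ a torsion-free module over the discrete
valuation ring $\Z_5[X]/(\Phi_5)$, hence a free module of rank $1$.
Thus $V\simeq\F_5[X]/(X-1)^4$ is already indecomposable under
$\sigma_2$.
\end{proof}

\section{Main Result}

One auxiliary prime completes the construction.

\begin{thm}\label{explicit}
Let $\ell\geq5$ be a prime and $f(x)=x^5+12x+t$, where
$t\equiv1\pmod4$ and $9\ell^2\mid t$. Suppose that there are an odd
prime $r\equiv2\pmod{3\ell}$ and an integer $c$ such that
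\begin{equation*}
r\mid f'(c),\qquad r\mid f(c),\qquad r^2\nmid f(c).
\end{equation*}
Let $J$ be the Jacobian of $y^2=f(x)$. Then $\Q(J[\ell])/\Q$ is tamely
ramified, is ramified at $r$, and has Galois group $\GSp_4(\F_\ell)$.
\end{thm}

\begin{proof}
Tameness is Proposition \ref{tame}. Since $r\nmid6\ell$, Lemma
\ref{node} gives $\rho(I_r)=U_v$ for some $v\neq0$, so $r$ ramifies.

Suppose that $\rho$ is not surjective. By Propositions \ref{irred} and
\ref{group}, the set $S$ attached to $G=\mathrm{Im}\,\rho$ is
$H\cup H^\perp$, with $V=H\oplus H^\perp$. The only planes in $S$ are
$H$ and $H^\perp$, so $G_\Q$ permutes them, through a character
$\varepsilon:G_\Q\rightarrow\{\pm1\}$. It is unramified at all
$p\nmid3\ell$, because $\rho(I_p)$ has odd order there. So
$\varepsilon$ is trivial or belongs to a quadratic field of
discriminant dividing $3\ell$. In either case it is a Dirichlet
character modulo $3\ell$.

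The group $\rho(D_r)$ normalizes $U_v$, and so preserves the line
$\F_\ell v$. This line lies in exactly one of the two planes, so
$\varepsilon(r)=1$. As $r\equiv2\pmod{3\ell}$, we get
$\varepsilon(2)=1$. Then $D_2$ preserves both $H$ and $H^\perp$,
contrary to Proposition \ref{irred}.
\end{proof}

We deduce the main theorem of \cite{AV11}.

\begin{thm}\label{main}
Let $\ell\geq5$ be a prime. Then $\GSp_4(\F_\ell)$ is the Galois group
of infinitely many tamely ramified extensions of $\Q$, each generated
by the $\ell$-torsion of the Jacobian of a genus $2$ curve over $\Q$.
\end{thm}

\begin{proof}
By Dirichlet's theorem, infinitely many primes $r$ satisfy
$r\equiv3\pmod4$ and $r\equiv2\pmod{15\ell}$. For each of them
$\left(\frac{-15}{r}\right)=\left(\frac r3\right)\left(\frac r5\right)=1$.
So $-12/5=-15\cdot(2/5)^2$ is a square modulo $r$, and it is a fourth
power because $r\equiv3\pmod4$. Choose $c\in\Z$ with $r\mid5c^4+12$.
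The congruences
\begin{equation*}
t\equiv1\pmod4,\quad t\equiv0\pmod{9\ell^2},\quad
t\equiv r-c^5-12c\pmod{r^2}
\end{equation*}
have coprime moduli, and Theorem \ref{explicit} applies to every
solution. The resulting field is ramified at $r$. A number field has
only finitely many ramified primes, so infinitely many different
fields arise as $r$ varies.
\end{proof}

\section{Examples}

For $\ell=5$, take $t=13\cdot225$, $r=47$ and $c=-8$. Then
$f'(c)=47\cdot436$ and $f(c)=-47\cdot637$, with $637\equiv26\pmod{47}$.
By Theorem \ref{explicit}, the curve
\begin{equation*}
y^2=x^5+12x+2925
\end{equation*}
gives a tame realization of $\GSp_4(\F_5)$.

For $\ell=7$, take $t=-43\cdot441$, $r=107$ and $c=-51$. Then
$f'(c)=107\cdot316131$ and $f(c)=-107\cdot3224718$, with
$3224718\equiv59\pmod{107}$. Hence
\begin{equation*}
y^2=x^5+12x-18963
\end{equation*}
gives a tame realization of $\GSp_4(\F_7)$.

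\end{document}
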